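# Sharp asymptotic bounds in estimating infinitely many jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Itô semimartingale with a non-vanishing Brownian part and jumps of activity index $\beta\in(0,2)$ is observed at the times $i/n$. We determine the smallest quadratic loss with which its jumps can be recovered. It has order $(\log n/n)^{1-\beta/2}$, with an explicit random constant. When $\beta\ge1$, the bound holds for every estimator and for each individual process with semimartingale volatility, without any Markov or parametric structure. When $\beta<1$ this is false, but the bound still holds in a large class of Markov models and for non-anticipative estimators. In Markov models with hidden factors, we also prove a convolution theorem, with rate $(n/\log n)^{(2p-\beta)/4}$, for the jump part ($p=1$) and for the power variations of order $p<1+\beta/2$. A data-driven threshold estimator reaches the minimal loss. It is also efficient for the jump part when the small jumps are symmetric.

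## 1. Introduction

Separating the jumps of a process from its Brownian part is the first step of many procedures for high frequency data. The usual device, due to Mancini [16], treats an increment as a jump when it exceeds a threshold. It is used to estimate the volatility, functionals of the jumps [11, 12] and the degree of jump activity [3]. It is therefore natural to ask how well the jumps can be recovered at all, and whether thresholding loses anything.

Clément, Delattre and Gloter [5] answered this question for stochastic differential equations with finitely many jumps. From a LAMN property they deduced a convolution theorem with rate $\sqrt n$, whose bound is reached by the threshold estimator and by Jacod's estimators [11] of $\sum_s f(\Delta X_s)$. In their setting every jump is eventually located, and the error comes from the Brownian increment around it.

With infinitely many jumps, the error comes mainly from the jumps that are not located, and the known results concern particular procedures. For a Lévy process with jumps of index $\beta$, González Cázares and Ivanovs [10] recover the jump part, up to a linear drift, at the rate $n^{(2-\beta)/4+o(1)}$. They show that their two methods do no better. Their conditions on the threshold involve the level $\sqrt{(2-\beta)c\log n/n}$, where $c$ is the Brownian variance. Figueroa-López and Mancini [8] had found this level to be optimal for the truncated realized variance of a Brownian motion plus a symmetric stable process. The lower bound of Jacod and Reiss [13] is a minimax bound for the integrated volatility. To our knowledge, no sharp bound over all estimators has been given for the whole sequence of jumps or for the jump part.

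We give such bounds. Suppose that $X$ has spot variance $c_t$, and that its jumps larger than $v$ arrive with an intensity equivalent to $A_tv^{-\beta}$ as $v\to0$. Let $J_i$ be the largest jump in the $i$th sampling interval. The smallest achievable value of $\sum_i(\widetilde J_i-J_i)^2$ is asymptotically

$$
\Big(\frac{\log n}{n}\Big)^{1-\beta/2}\ \frac{\beta}{(2-\beta)^{\beta/2}}\int_0^1A_t\,c_t^{1-\beta/2}\,dt .
$$

For jumps of infinite variation, $\beta\ge1$, the lower bound needs only assumptions of the kind used in the limit theorems of [12]. The coefficients may depend on the whole past, the jump intensity may be merely measurable, and the estimator may use the law of $X$. The value $\beta=1$ is a true boundary. For each $\beta<1$ we construct a process whose volatility reveals small jumps of $X$, so that the bound is beaten.

In Markov models with hidden factors we obtain, for all $\beta$, a convolution theorem for the jump part and for $\sum_s|\Delta X_s|^p$. It shows in particular that the rate $\sqrt n$ of [5, 11] is impossible when $p<1+\beta/2$. We do not treat $p\ge1+\beta/2$, nor noisy observations.

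The LAMN approach does not apply here. The number of relevant jumps grows like a power of $n$, and in general there is no usable likelihood. For a Lévy process, the problem is close to the estimation of a sparse Gaussian mean. Sharp thresholds and their data-driven choice are well understood in that model [1, 2, 7, 15], and we borrow from it the comparison between true and false exceedances.

The new difficulty is dependence: a jump changes the future coefficients, so it may be detected indirectly. We first show that a jump below the critical level cannot be recognized from its own increment, even when the whole past is known. This uses a Gaussian approximation which iterates the coefficient-freezing idea of [6, 9]. We then bound what the future can add, by a quantity in the spirit of Massey's directed information [17]. When $\beta\ge1$ this quantity is $O(n^{\beta/2}\log\log n)$. Locating a positive fraction of the relevant jumps would require an amount of order $n^{\beta/2}(\log n)^{1-\beta/2}$.

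Section 2 states the lower bound and the convolution theorem. Section 3 states the detection result on which they rest. Section 4 presents the estimator, and Section 5 contains the proofs.

## 2. Lower bound and convolution theorem

### 2.1. Notation

On a filtered space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,1]},\mathbb P)$ satisfying the usual conditions, let

$$
X_t=x_0+\int_0^tb_s\,ds+\int_0^t\sqrt{c_s}\,dW_s+\int_0^t\!\!\int x\,(\mu-\nu)(ds,dx).\tag{2.1}
$$

Here $W$ is a Brownian motion, $\mu$ is the jump measure of $X$, and $\nu(dt,dx)=F_t(dx)\,dt$ is its compensator. We put $\overline F_t(v)=F_t(\{|x|>v\})$.

Let $t_i=i/n$, $I_i=(t_{i-1},t_i]$, $\Delta_iX=X_{t_i}-X_{t_{i-1}}$ and $Y_i=\sqrt n\,\Delta_iX$. We denote by $J_i$ the jump of largest modulus in $I_i$, taking the first one in case of ties and $0$ if there is no jump. The dependence on $n$ is omitted.

An estimator is a Borel function of $Y=(Y_1,\dots,Y_n)$, which may depend on the law of the process. An estimator $(\widetilde J_i)_{i\le n}$ is *non-anticipative* if each $\widetilde J_i$ is a function of $(Y_1,\dots,Y_i)$. With $\beta$ as in H2 below, we set

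$$
u_n=\sqrt{\frac{\log n}{n}},\qquad N_n=u_n^{-\beta},\qquad \tau_t=\sqrt{(2-\beta)c_t}.
$$

### 2.2. Main results

In the following assumptions, $K$ is a constant.

**H1** (*Drift and volatility*). We have $|b_t|\le K$ and $1/K\le c_t\le K$. The process $c$ is adapted and càdlàg, and for all stopping times $S\le T$,
$$\mathbb E[|c_T-c_S|^2\mid\mathcal F_S]\le K\,\mathbb E[T-S\mid\mathcal F_S].$$

**H2** (*Jump activity*). The jumps are bounded by $K$. There are $\beta\in(0,2)$ and a process $A\ge0$ such that
$$
v^\beta\overline F_t(v)\le K\quad(v>0),\qquad \lim_{v\to0}v^\beta\overline F_t(v)=A_t .
$$
If $\beta=1$, we also assume $|\int_{|x|>v}x\,F_t(dx)|\le K$ for all $v>0$.

**H3** (*Markov model with hidden factors*). The process $X$ is the first coordinate of a $d$-dimensional Itô semimartingale $Z=(X,V)$ with bounded jumps, where $d\ge1$, and:

1. $Z$ is Markov with respect to $(\mathcal F_t)$. Its drift, its diffusion matrix $\mathbf c_t$ and its Lévy kernel $F^Z_t$ are Borel functions of the time and the current state.
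2. The drift and $\mathbf c$ satisfy H1, the bounds on $\mathbf c$ being bounds on its eigenvalues. Moreover $\int|z|^rF_t^Z(dz)\le K$ for some $r<2$.
3. $\displaystyle\lim_{\Lambda\to\infty}\limsup_{v\to0}\ v^\beta\,\mathbb E\,\#\{s:|\Delta X_s|>v,\ |\Delta Z_s|>\Lambda v\}=0.$

The last inequality of H1 holds when $c$ is an Itô semimartingale with bounded characteristics and bounded jumps. Leverage and common jumps are allowed. Assumption H2 asks for no rate of convergence, no regularity in time and no density of the jump sizes.

Assumption H3 is used only where it is mentioned. When $d=1$, its items 2 and 3 follow from H1 and H2. Item 3 says that the small jumps of $X$ do not typically come with much larger jumps of $V$. All three assumptions hold for
$$dZ_t=\mathsf b(Z_t)\,dt+\mathsf a(Z_t)\,d\mathbf W_t+\mathsf g(Z_{t-})\,d\Xi_t\tag{2.2}$$
if the coefficients are bounded and Lipschitz, $\mathsf a\mathsf a^*$ is uniformly elliptic, and $\Xi$ is a real pure jump Lévy process satisfying H2.

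For $p>\beta/2$, we define

$$
\gamma_{p,t}=\frac{\beta}{2p-\beta}\,A_t\,\tau_t^{2p-\beta},\qquad \Gamma=\int_0^1\gamma_{1,t}\,dt .
$$

#### 2.2.1. The sequence of the jumps

The normalized loss of an estimator is

$$
\mathcal L_n(\widetilde J)=u_n^{\beta-2}\sum_{i=1}^n(\widetilde J_i-J_i)^2 .
$$

**Theorem 2.1.** *Assume H1, H2 and one of the following conditions:*

- *(a) $\beta\ge1$;*
- *(b) H3 holds;*
- *(c) the estimators are non-anticipative.*

*Then, for every sequence of estimators and every $\eta>0$,*
$$\mathbb P\big(\mathcal L_n(\widetilde J)\ge\Gamma-\eta\big)\longrightarrow1 .$$

Theorem 4.1 shows that $\Gamma$ is reached under H1 and H2 alone. The next result shows that the range of $\beta$ in (a) is exact, and that item 3 of H3 cannot be removed.

**Proposition 2.1.** *Let $\beta<1$. There are a process satisfying H1, H2 with $A=1$, and items 1 and 2 of H3, a constant $\chi<1$ and a sequence of estimators such that $\mathbb P(\mathcal L_n(\widetilde J)\le\chi\Gamma)\to1$.*

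#### 2.2.2. Functionals of the jumps

Let $\beta/2<p<1+\beta/2$, and let $f(x)=|x|^p$ or $f(x)=\operatorname{sign}(x)|x|^p$. For a bounded progressively measurable process $a$, we set

$$
X^f_t=\int_0^t\!\!\int f(x)\,(\mu-\nu)(ds,dx)+\int_0^ta_s\,ds,\qquad r_n=u_n^{\beta/2-p}=\Big(\frac n{\log n}\Big)^{(2p-\beta)/4}.\tag{2.3}
$$

For $f(x)=x$, this is the jump part of $X$. For $p>\beta$ and $a_s=\int f\,dF_s$, it is $\sum_{s\le t}f(\Delta X_s)$. Given a step function $g:[0,1]\to\mathbb R^m$, let

$$
\Theta=\int_0^1g(t)\,dX^f_t,\qquad \Sigma=\int_0^1g(t)g(t)^*\,\gamma_{p,t}\,dt .
$$

**Theorem 2.2.** *Assume H1–H3, and that $a_t$ is a Borel function of $(t,Z_t)$. If estimators $\widetilde\Theta_n$ are such that $r_n(\widetilde\Theta_n-\Theta)$ converges in law, then the limit is the law of*
$$\Sigma^{1/2}\mathcal N+R,$$
*where $\mathcal N$ is a standard Gaussian vector independent of $(Z,R)$. If $d=1$, the estimator $\mathbb E[\Theta\mid Y]$ has this limit with $R=0$.*

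**Remark 2.1.** As in [5], the estimators need not be regular. Since $r_n=o(\sqrt n)$, the sum $\sum_s|\Delta X_s|^p$ cannot be estimated at rate $\sqrt n$ for $\beta<p<1+\beta/2$, unless $A$ vanishes. This is so even when the model is completely known.

**Remark 2.2.** The choice $f(x)=x$ and $g=1_{[0,t]}-t$ gives the bridge studied in [10]. For Lévy processes satisfying H1 and H2, no method improves on the exponent found there, and the exact rate is $(n/\log n)^{(2-\beta)/4}$.

## 3. Critical level in an associated detection problem

For $\varepsilon\in(0,1)$, we call a jump at time $s$ *$\varepsilon$-subcritical* if

$$
\varepsilon u_n<|\Delta X_s|\le(1-\varepsilon)\tau_{s-}u_n .
$$

For small $\varepsilon$, the number of such jumps is of order $N_n$, unless $A$ vanishes. A *selection* is a subset $\mathcal S_n$ of $\{1,\dots,n\}$ which is a Borel function of $Y$. It is non-anticipative if the indicators $1_{\{i\in\mathcal S_n\}}$ are.

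**Theorem 3.1.** *Assume H1, H2 and one of the conditions (a), (b), (c), the last one now referring to selections. For each $\varepsilon\in(0,1)$ there is $\kappa>0$ with the following property. For any selections with $|\mathcal S_n|\le n^{\beta/2+\kappa}$, the expected number of $\varepsilon$-subcritical jumps in $\bigcup_{i\in\mathcal S_n}I_i$ is $o(N_n)$.*

Thus almost all the subcritical jumps are missed, even when the number of selected intervals exceeds the number of these jumps by a power of $n$.

## 4. Efficient estimator of the jumps

We now construct a threshold which uses no knowledge of $\beta$, $c$ or $A$. The volatility is estimated by a local empirical characteristic function, as in [14]. Let $k_n=\lceil\log^4n\rceil$. For $i>k_n$, put

$$
\widehat g_i=\frac1{k_n}\sum_{j=i-k_n}^{i-1}\cos Y_j,\qquad \widehat N_i=1+\#\{j<i:|Y_j|>\log n\}.
$$

Let $\widehat c_i=-2\log\widehat g_i$ if $0<\widehat g_i<1$, and $\widehat c_i=1$ otherwise. The threshold is

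$$
\widehat\vartheta_i=\Big[\frac{2\widehat c_i}{n}\Big(\log\frac n{\widehat N_i}+\sqrt{\log n}\Big)\Big]^{1/2}.
$$

We smooth the truncation slightly. With $w_n=(\log n)^{-1/4}$, let

$$
\psi(x,\vartheta)=x\,\min\Big\{1,\frac{(|x|/\vartheta-1)_+}{w_n}\Big\}.
$$

The estimator is $\widehat J_i=\psi(\Delta_iX,\widehat\vartheta_i)$ for $i>k_n$, and $\widehat J_i=0$ for $i\le k_n$. It is non-anticipative.

**Theorem 4.1.** *Under H1 and H2, $\mathcal L_n(\widehat J)\to\Gamma$ in probability.*

To estimate the jump part without knowing the model, one needs a convention that separates it from the drift. We use symmetry of the small jumps.

**A1** (*Symmetric small jumps*). We have $X_t=x_0+\int_0^tb'_s\,ds+\int_0^t\sqrt{c_s}\,dW_s+X^{\rm j}_t$, with $b'$ bounded and $X^{\rm j}=X'+X''$, where:

1. $X'_t=\int_0^t\int\delta(s,z)\,\widetilde{\mathfrak m}(ds,dz)$, for a bounded predictable function $\delta$ and a compensated Poisson measure $\widetilde{\mathfrak m}$ with intensity $ds\,\lambda(dz)$. The image of $\lambda$ by $\delta(t,\cdot)$ is symmetric and gives mass at most $Kv^{-\beta}$ to $\{|x|>v\}$. Moreover $\mathbb E\int|\delta(t,z)-\delta(s,z)|^2\lambda(dz)\le K|t-s|$.
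2. $X''$ is the sum of its jumps, and $\mathbb E\sum_s|\Delta X''_s|^{\beta'}<\infty$ for some $\beta'\in(0,\beta/2)$.

This covers (2.2) when $\Xi$ is a symmetric stable, CGMY or normal inverse Gaussian process with its large jumps removed. Note that $X^{\rm j}$ has the form (2.3) with $f(x)=x$ and $a=b-b'$.

**Theorem 4.2.** *Under H1, H2 and A1, stably in law in the Skorokhod space,*
$$
\Big(\frac n{\log n}\Big)^{(2-\beta)/4}\Big(\sum_{i\le nt}\widehat J_i-X^{\rm j}_{\lfloor nt\rfloor/n}\Big)\longrightarrow\int_0^t\sqrt{\gamma_{1,s}}\,dB_s,
$$
*where $B$ is a Brownian motion independent of $\mathcal F$.*

**Remark 4.1.** When Theorem 2.2 also applies, this estimator has $R=0$, whatever the number of hidden factors. The Brownian limit comes from the Gaussian approximation of the undetected jumps, as in [4].

**Remark 4.2.** The boundedness conditions can be localized. Theorems 2.1, 4.1 and 4.2 extend to any model which coincides, on events of probability arbitrarily close to one, with models satisfying their assumptions.

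## 5. Proof section

Section 5.1 proves Theorem 3.1, and Section 5.2 deduces the lower bounds. Section 5.3 studies the estimator, and Section 5.4 gives the counterexample.

Throughout, H1 and H2 hold and $n$ is large. The constants $C$ may depend on fixed parameters, but not on $n$ or $i$. We write $\mathbb E_i$ and $\mathbb P_i$ for conditioning on $\mathcal F_{t_i}$, $\phi_{\mathbf a}$ for the centered Gaussian density with covariance $\mathbf a$, and $\varrho_n=n^{\beta/2-1}$.

By H2, $\int_{|x|\le v}|x|^qF_t(dx)\le Cv^{q-\beta}$ for $q>\beta$. With $r=\max(\beta,1)$, we also have

$$
\int\Big(\frac{|x|^2}{v^2}\wedge1\Big)F_t(dx)+\frac1v\Big|\int_{|x|>v}x\,F_t(dx)\Big|\le Cv^{-r},\qquad 0<v\le1.\tag{5.1}
$$

Under H3, the kernel $F^Z$ satisfies (5.1) for some $r\in[1,2)$. For $h\ge0$ and an interval $I$, applying the compensation formula $k$ times gives

$$
\mathbb E\sum_{s_1,\dots,s_k\in I\ \text{distinct}}h(\Delta X_{s_1})\cdots h(\Delta X_{s_k})\le\Big(|I|\sup_{\omega,t}\int h\,dF_t\Big)^k.\tag{5.2}
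$$

In particular, cut $[0,1]$ into blocks made of a fixed number of sampling intervals. The expected number of jumps larger than $\varepsilon u_n$ that share their block with another such jump is $O(N_n^2/n)=o(N_n)$.

**Lemma 5.1.** *(i) Let $v_n\to0$ and $q>\beta$. Let $\theta^n\ge0$ be uniformly bounded predictable processes converging to $\theta$ in measure for $A_t\,dt\,d\mathbb P$. Then, in $L^1$,*
$$
v_n^{\beta-q}\sum_{s\le t}|\Delta X_s|^q1_{\{|\Delta X_s|\le\theta_s^nv_n\}}\longrightarrow\frac\beta{q-\beta}\int_0^tA_s\theta_s^{q-\beta}ds .
$$
*If the $\theta^n$ are also bounded away from zero, then $v_n^\beta\#\{s\le t:|\Delta X_s|>\theta^n_sv_n\}\to\int_0^tA_s\theta_s^{-\beta}ds$ in $L^1$. The compensators have the same limits.*

*(ii) For $y\ge1$, $\ \mathbb P_{i-1}(|Y_i|>y)\le2e^{-y^2/C}+C\varrho_ny^{-\beta}$.*

*Proof.* (i) By integration by parts, $v^{\beta-q}\int_{|x|\le\theta v}|x|^qF_t(dx)$ tends to $\frac{\beta}{q-\beta}A_t\theta^{q-\beta}$, boundedly, and uniformly for $\theta$ in bounded sets. Dominated convergence gives the limit of the compensator. The martingale part has variance $O(v_n^\beta)$. The counts are treated in the same way.

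(ii) Let $v=y/\sqrt n$. A jump larger than $v$ occurs in $I_i$ with probability at most $K\varrho_ny^{-\beta}$. By (5.1), the drift and the compensator of these jumps contribute at most $v/4$. Apply Chebyshev's inequality to the martingale of the other jumps, whose variance is at most $Cv^{2-\beta}/n$, and the exponential inequality to the Brownian integral. ∎

### 5.1. Critical level: Proof of Theorem 3.1

In cases (a) and (c) we put $Z=X$, $d=1$ and $\mathbf c=c$. The first three lemmas do not use the Markov property.

**Lemma 5.2.** *Let $U$ be a $d$-dimensional Itô semimartingale with bounded jumps, drift $\mathbf b$, a diffusion matrix $\mathbf c$ with eigenvalues in $[1/K,K]$, and a Lévy kernel satisfying (5.1). Let $T\le1$ be deterministic, let $S<T$ be a stopping time, and put $\delta=T-S$. Suppose that, for all $\mathcal F_S$-measurable times $S\le v\le t\le T$,*
$$
\mathbb E[|\mathbf c_t-\mathbf c_v|\mid\mathcal F_S]\le C(t-v)^H,\qquad\mathbb E[|\mathbf b_t|\mid\mathcal F_S]\le B,
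$$
*where $H>0$ and $B$ is $\mathcal F_S$-measurable. Then $(U_T-U_S)/\sqrt\delta$ has a conditional density $\mathsf p$ given $\mathcal F_S$. For some $s_0>1$ depending only on $(d,H,r)$, and all $s\in[1,s_0]$,*
$$\|\mathsf p-\phi_{\mathbf c_S}\|_{L^s}\le C(\delta^H+B\delta^{1/2}+\delta^{1-r/2}).$$

*Proof.* Let $s'$ be conjugate to $s$, and $\iota=d/(2s')$. Choose $s_0$ so that $\iota<\min(H,1-r/2)$ for $s\le s_0$. For a continuous function $g$ with compact support, put
$$G(v,\mathbf a,z)=\int g(z-U_S+y)\,\phi_{v\mathbf a}(y)\,dy.$$
For matrices with eigenvalues in $[1/K,K]$ and $j\le2$, Hölder's inequality gives

$$
|D_z^jG|\le C\|g\|_{s'}v^{-\iota-j/2},\qquad|G(v,\mathbf a,z)-G(v,\mathbf a',z)|\le C\|g\|_{s'}v^{-\iota}|\mathbf a-\mathbf a'|.
$$

Let $\delta_k=2^{-k}\delta$, $T_k=T-\delta_k$ and $G_k=G(\delta_k,\mathbf c_{T_k},U_{T_k})$. By Itô's formula and the heat equation, the drift of $G(T-t,\mathbf c_{T_k},U_t)$ on $[T_k,T_{k+1}]$ is

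$$
\mathbf b_t\cdot DG+\tfrac12\operatorname{tr}\big[(\mathbf c_t-\mathbf c_{T_k})D^2G\big]+\int\big[G(\cdot+y)-G-y\cdot DG\big]F^U_t(dy).
$$

We bound the integral by (5.1) with $v=\sqrt{\delta_k}$, and then change $\mathbf c_{T_k}$ into $\mathbf c_{T_{k+1}}$. This yields

$$
\big|\mathbb E[G_{k+1}-G_k\mid\mathcal F_S]\big|\le C\|g\|_{s'}\,\delta_k^{-\iota}\big(\delta_k^H+B\delta_k^{1/2}+\delta_k^{1-r/2}\big).
$$

Now $G_0=\int g\,\phi_{\delta\mathbf c_S}$. Since $U$ does not jump at the fixed time $T$, $G_k\to g(U_T-U_S)$ boundedly. Sum over $k$, rescale by $\sqrt\delta$, and conclude by duality. ∎

Fix an integer $L$ and a block $(t_i,t_{i+L}]$. Write $\zeta=(\zeta_1,\dots,\zeta_L)$ with $\zeta_l=\sqrt n\,\Delta_{i+l}Z$. Let $S\in[t_{i+l-1},t_{i+l})$ be a stopping time. Applying the lemma to the successive increments and using H1, we find $\kappa_0>0$ such that

$$
\Big\|\operatorname{Law}\big(\sqrt n(Z_{t_{i+l}}-Z_S),\zeta_{l+1},\dots,\zeta_L\mid\mathcal F_S\big)-\phi_{n(t_{i+l}-S)\mathbf c_S}\otimes\phi_{\mathbf c_S}^{\otimes(L-l)}\Big\|_{\rm TV}\le Cn^{-\kappa_0}.\tag{5.3}
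$$

The next lemma carries this comparison into the tails. For $z=(z_1,\dots,z_L)$, let $\mathcal Q(z)=\frac12\sum_lz_l^*\mathbf c_{t_i}^{-1}z_l$.

**Lemma 5.3.** *Let $0<\alpha<\alpha'<1$. There is $\kappa_1>0$ such that every $\mathcal F_{t_i}$-measurable random Borel set $\mathcal A\subset\mathbb R^{dL}$ with $\mathbb P_i(\zeta\in\mathcal A)\le n^{-\alpha'}$ satisfies*
$$\operatorname{Leb}\big(\mathcal A\cap\{\mathcal Q\le\alpha\log n\}\big)\le Cn^{-\kappa_1}.$$

*Proof.* Write the continuous martingale part of $Z$ as $\int\mathbf c^{1/2}d\mathbf W$. For $h\in\mathbb R^{dL}$ with $|h|^2\le2\alpha\log n$, define $\mathbb Q$ by the density

$$
D=\exp\Big(\sqrt n\sum_lh_l\cdot\Delta_{i+l}\mathbf W-|h|^2/2\Big),
$$

and let $D_v=\mathbb E[D\mid\mathcal F_v]$. Choose $q\in(1,2]$ with $q\alpha<\alpha'$, and let $q'$ be its conjugate. Given $\mathcal F_v$, the $L^q$ norm of $D/D_v$ is at most $n^{(q-1)\alpha}=n^{q\alpha/q'}$. For $v\le t$ in the block, Hölder's inequality gives

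$$
\mathbb Q_i(\zeta\in\mathcal A)\le n^{-(\alpha'-q\alpha)/q'},\qquad \mathbb E^{\mathbb Q}[|\mathbf c_t-\mathbf c_v|\mid\mathcal F_v]\le Cn^{q\alpha/q'}(t-v)^{1/q'}\le C(t-v)^H,
$$

where $H=(1-q\alpha)/q'$. Here we used the boundedness of $\mathbf c$ and $n\le L/(t-v)$.

Under $\mathbb Q$, the diffusion matrix and the Lévy kernel are unchanged. On $I_{i+l}$, the process $Z_t-\sqrt n\,\mathbf c_{t_i}^{1/2}h_l\,t$ has a drift bounded by $K+C\sqrt{n\log n}\,|\mathbf c_t-\mathbf c_{t_i}|$. Lemma 5.2 applies to it under $\mathbb Q$, with $\mathbb E_i^{\mathbb Q}[B]\le C\sqrt{n\log n}\,n^{-H}$.

Hence the $\mathbb Q_i$-law of $(\mathbf c_{t_i}^{-1/2}\zeta_l)_l$ is within a negative power of $n$ of the standard Gaussian law centered at $h$, in total variation and uniformly in $h$. In these coordinates, $\mathcal A$ therefore meets the unit ball around $h$ in a set whose volume is at most a negative power of $n$. Finally, $O((\log n)^{dL/2})$ such balls cover $\{\mathcal Q\le\alpha\log n\}$. ∎

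Fix $\varepsilon\in(0,1)$ and $\Lambda\ge\sqrt{2K}$. We call a jump *hidden* if it is $\varepsilon$-subcritical and $|\Delta Z_s|\le\Lambda u_n$. The second condition is automatic when $d=1$. Let $\mathcal K$ be the number of hidden jumps in the block, and $\xi=1_{\{\mathcal K\ge1\}}$. Let $\Pi\zeta$ consist of the $X$-coordinates of $\zeta_1,\dots,\zeta_L$ and of the sum of their $V$-coordinates. We put

$$
\pi=\mathbb P\big(\xi=1\mid\mathcal F_{t_i}\vee\sigma(\Pi\zeta)\big).
$$

**Lemma 5.4.** *There are $\kappa>0$, depending only on $(\varepsilon,\beta)$, and $L_0(\varepsilon,\Lambda)$, equal to $1$ when $d=1$, such that for each fixed $L\ge L_0$, uniformly in $i$,*
$$\mathbb E\big[\mathcal K\,1_{\{\pi>n^{-3\kappa}\}}\big]=o(N_n/n).$$

*Proof.* Put $\alpha_0=1-\beta/2$. Choose $\alpha$, $\alpha'$ and $\kappa$ with
$$(1-\varepsilon/2)^2\alpha_0<\alpha<\alpha'<\alpha_0-3\kappa.$$
Write $\{\pi>n^{-3\kappa}\}=\{\zeta\in\mathcal A\}$, where $\mathcal A$ is $\mathcal F_{t_i}$-measurable and invariant under translations by $\ker\Pi$. By Markov's inequality,
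$$\mathbb P_i(\zeta\in\mathcal A)\le n^{3\kappa}\,\mathbb P_i(\xi=1)\le Cn^{3\kappa}N_n/n\le n^{-\alpha'}.$$

*Step 1: $\mathcal A$ has small volume where the hidden jumps fall.* Let $\ell_n=(\log n)^{1/4}$. For $z\in\mathbb R^d$, let $z^{[l]}\in\mathbb R^{dL}$ have $l$th component $\sqrt n\,z$ and its other components zero. Let $\mathcal R$ be the union of the balls of radius $\ell_n$ around the points $z^{[l]}$, where $l\le L$, $|z|\le\Lambda u_n$, and the first coordinate $x$ of $z$ satisfies $|x|\le(1-\varepsilon/2)\tau_{t_i}u_n$.

Decompose such a $z$ as $z'+z''$, where $z'=x\,\mathbf c_{t_i}e_1/c_{t_i}$ and $e_1$ is the first basis vector. The first coordinate of $z''$ vanishes, so $z'$ and $z''$ are orthogonal for $\mathbf c_{t_i}^{-1}$. The vector $\bar z$ with components $\bar z_k=\sqrt n\,(z'1_{\{k=l\}}+z''/L)$ satisfies $\Pi\bar z=\Pi z^{[l]}$, and

$$
\mathcal Q(\bar z)=\frac{nx^2}{2c_{t_i}}+\frac{n\,z''^*\mathbf c_{t_i}^{-1}z''}{2L}\le\Big((1-\varepsilon/2)^2\alpha_0+\frac{C_K\Lambda^2}{L}\Big)\log n,
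$$

where $C_K$ depends only on $K$. Choose $L_0$ so that the last bracket is less than $\alpha$. When $d=1$ we have $z''=0$, and $L_0=1$ is enough.

The ball of radius $2\ell_n$ around $\bar z$ then lies in $\{\mathcal Q\le\alpha\log n\}$. By Lemma 5.3 and the invariance of $\mathcal A$, the ball of radius $2\ell_n$ around $z^{[l]}$ meets $\mathcal A$ in a set of volume at most $Cn^{-\kappa_1}$. The number of such balls needed to cover $\mathcal R$ is at most a power of $\log n$. Therefore
$$\operatorname{Leb}(\mathcal A\cap\mathcal R)\le n^{-\kappa_1/2}.\tag{5.4}$$

*Step 2: a jump rarely sends $\zeta$ into such a set.* Enumerate by stopping times $S$ the jumps in $I_{i+l}$ with $|\Delta X_S|>\varepsilon u_n$. Their intensity is at most $CN_n$. We discard the times $S$ for which one of the following holds:

- $n(t_{i+l}-S)<1/\log n$;
- $\tau_{S-}>(1+\varepsilon/2)\tau_{t_i}$, or $\sqrt n\sup_{t_i\le s<S}|Z_s-Z_{t_i}|>\ell_n/(4L)$;
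- $\sqrt n\sup_{S\le s\le t_{i+L}}|Z_s-Z_S|>\ell_n/(4L)$.

The expected number of discarded times is $o(N_n/n)$. For the first two conditions, which are predictable, this follows from the compensation formula and Chebyshev's inequality. For the third, condition on $\mathcal F_S$. If a hidden jump is not discarded, then $\zeta\in\mathcal R$.

When $n(t_{i+l}-S)\ge1/\log n$, the Gaussian density in (5.3) is at most $C(\log n)^{d/2}$. Thus

$$
\mathbb P(\zeta\in\mathcal A\cap\mathcal R\mid\mathcal F_S)\le Cn^{-\kappa_0}+\Upsilon,\qquad\Upsilon=1\wedge\big(C(\log n)^{d/2}\,\mathsf v\big),
$$

where $\mathsf v$ is the volume of the section of $\mathcal A\cap\mathcal R$ at $(\zeta_1,\dots,\zeta_{l-1})$. The variable $\Upsilon$ is $\mathcal F_{t_{i+l-1}}$-measurable. So the expected number of these times with $\zeta\in\mathcal A\cap\mathcal R$ is at most $C(N_n/n)(n^{-\kappa_0}+\mathbb E\Upsilon)$. Finally, (5.3) at time $t_i$, Fubini's theorem and (5.4) give $\mathbb E\Upsilon\to0$. Sum over $l$. ∎

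The next two lemmas control the information carried by the future. Let $\mathsf p_i$ be the density of $Y_i$ given $\mathcal F_{t_{i-1}}$. For a subprobability density $\mathsf q$ on $\mathbb R^n$, put

$$
\mathcal D_n(\mathsf q)=\mathbb E\log\frac{\prod_i\mathsf p_i(Y_i)}{\mathsf q(Y)}.
$$

This is well defined in $[0,\infty]$, because $\mathbb E[\mathsf q(Y)/\prod_i\mathsf p_i(Y_i)]\le1$.

**Lemma 5.5.** *If $\beta\ge1$, there is a deterministic $\mathsf q$ with $\mathcal D_n(\mathsf q)\le Cn^{\beta/2}\log\log n$.*

*Proof.* Let $\mathsf h$ be the Cauchy density, and $\mathsf q_v=(1-\varrho_n)\phi_v+\varrho_n\mathsf h$. Write $c=c_{t_{i-1}}$. We first show that, for $v\in[1/K,K+1]$,

$$
\int\mathsf p_i\log\frac{\mathsf p_i}{\mathsf q_v}\le C(v-c)^2+C\varrho_n\log\log n.\tag{5.5}
$$

Since $\beta\ge1$, Lemma 5.2 gives $\|\mathsf p_i-\phi_c\|_{L^s}\le C\varrho_n$ for $s\in[1,s_0]$. Let $\mathsf p'=\mathsf p_i\wedge\phi_c$ and $\mathsf r=\mathsf p_i-\mathsf p'$. By the log-sum inequality, the left side of (5.5) is at most

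$$
2\varrho_n+\int\mathsf p'\log\frac{\phi_c}{\phi_v}+\int\mathsf r\log\frac{\mathsf r}{\varrho_n}+\int\mathsf r\log\frac1{\mathsf h}.
$$

We have $|\log(\phi_c/\phi_v)(y)|\le C|v-c|(1+y^2)$. By the Cauchy–Schwarz inequality, replacing $\mathsf p'$ by $\phi_c$ in the first integral costs at most $C|v-c|\sqrt{\varrho_n}$. This integral is therefore at most $C(v-c)^2+C\varrho_n$.

The second integral is at most $\frac{\varrho_n}{s_0-1}\int(\mathsf r/\varrho_n)^{s_0}\le C\varrho_n$. In the third, the region $|y|\le\log n$ contributes at most $C\varrho_n\log\log n$. The rest contributes at most $C\varrho_n$, by $\mathsf r\le\mathsf p_i$ and Lemma 5.1(ii). This proves (5.5).

We now encode the volatility. Let $k=\lceil\sqrt n\rceil$, and let $\bar c_j$ be $c_{jk/n}$ rounded up to a multiple of $n^{-1/4}$. The integers $m_j=n^{1/4}(\bar c_j-\bar c_{j-1})$, with $\bar c_{-1}=0$, satisfy $|m_0|\le Cn^{1/4}$ and $\mathbb Em_j^2\le C$ for $j\ge1$. Let $\mathsf w$ be the product probability with $\mathsf w(m)\propto\prod_j(1+m_j^2)^{-1}$. Then $\mathbb E\log(1/\mathsf w(m))\le C\sqrt n$.

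Put $v_i(m)=\bar c_{\lfloor(i-1)/k\rfloor}$. This variable is $\mathcal F_{t_{i-1}}$-measurable, and $\mathbb E(v_i(m)-c_{t_{i-1}})^2\le C/\sqrt n$. Define
$$\mathsf q(y)=\sum_{m'}\mathsf w(m')\prod_i\mathsf q_{v_i(m')}(y_i),$$
where $m'$ runs over the possible values of $m$. Keeping only the term $m'=m$ and using (5.5), we get
$$\mathcal D_n(\mathsf q)\le C\sqrt n+Cn\varrho_n\log\log n.\qquad∎$$

**Lemma 5.6.** *Let $\xi_i'\in\{0,1\}$ be $\mathcal F_{t_i}$-measurable, with $\mathbb P(\xi'_i=1\mid\mathcal F_{t_{i-1}}\vee\sigma(Y_i))\le\rho$. For every selection with $|\mathcal S_n|\le m$, every $\mathsf q$ and every $\lambda>0$,*
$$\lambda\,\mathbb E\sum_{i\in\mathcal S_n}\xi_i'\le\mathcal D_n(\mathsf q)+m\rho e^\lambda .$$

*Proof.* Let $s_i(y)=1_{\{i\in\mathcal S_n(y)\}}$. With $y=(Y_1,\dots,Y_k,y_{k+1},\dots,y_n)$, define

$$
\Phi_k=\frac1{\prod_{i\le k}\mathsf p_i(Y_i)}\int\mathsf q(y)\prod_{i\le k}e^{\lambda s_i(y)\xi_i'}\prod_{i>k}(1+\rho e^\lambda)^{s_i(y)}\,dy_{k+1}\cdots dy_n .
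$$

Condition $\Phi_k$ on $\mathcal F_{t_{k-1}}\vee\sigma(Y_k)$. Only $\xi'_k$ remains random, and the conditional expectation of its factor is at most $(1+\rho e^\lambda)^{s_k(y)}$. Next integrate $Y_k$ against $\mathsf p_k$. This gives $\mathbb E_{k-1}\Phi_k\le\Phi_{k-1}$. Hence $\mathbb E\Phi_n\le\Phi_0\le\exp(m\rho e^\lambda)$. Jensen's inequality yields $\mathbb E\log\Phi_n\le m\rho e^\lambda$, which is the claim. ∎

*Proof of Theorem 3.1.* Take $\kappa$ and $L=L_0$ from Lemma 5.4. Cut $[0,1]$ into blocks $B_j$ of $L$ intervals. An incomplete last block contains $O(N_n/n)$ subcritical jumps on average, and can be ignored. Let $\xi_j$ and $\pi_j$ refer to $B_j$, and put $\xi_j'=\xi_j1_{\{\pi_j\le n^{-3\kappa}\}}$. Let $\mathcal S_n'$ be the set of the blocks containing a selected interval.

By Lemma 5.4 and (5.2), the expected number of selected hidden jumps is at most
$$\mathbb E\sum_{j\in\mathcal S_n'}\xi_j'+o(N_n).\tag{5.6}$$

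*Case (a).* Here $L=1$. Apply Lemmas 5.5 and 5.6 with $\rho=n^{-3\kappa}$ and $\lambda=\kappa\log n$. The expectation in (5.6) is at most $Cn^{\beta/2}\log\log n/\log n$. This is $o(N_n)$, since $N_n=n^{\beta/2}(\log n)^{-\beta/2}$ and $\beta<2$.

*Case (c).* Again $L=1$, and $\{i\in\mathcal S_n\}\in\mathcal F_{t_{i-1}}\vee\sigma(Y_i)$. The expectation is at most $n^{-3\kappa}\,\mathbb E|\mathcal S_n|=o(N_n)$.

*Case (b).* Let $\mathcal G_n^L$ be generated by $Y$ and by the values of $Z$ at the ends of the blocks. By the Markov property, the paths of $Z$ on the different blocks are independent given $\mathcal G_n^L$. The conditional law of each depends only on its initial value and on its own vector $\Pi\zeta$. As $\xi_j$ is a function of the path on $B_j$,
$$\pi_j=\mathbb P(\xi_j=1\mid\mathcal G_n^L).\tag{5.7}$$
So the expectation in (5.6) is again at most $n^{-3\kappa}\,\mathbb E|\mathcal S_n|$. By item 3 of H3, the expected number of subcritical jumps that are not hidden is an arbitrarily small multiple of $N_n$ when $\Lambda$ is large. Since $\kappa$ does not depend on $\Lambda$, the theorem follows. ∎

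### 5.2. Proof of the lower bounds

#### 5.2.1. Proof of Theorem 2.1

The variable $\Gamma$ is bounded by a constant $\overline\Gamma$, so we may work on the event $\{\mathcal L_n(\widetilde J)\le\overline\Gamma\}$. If $|\widetilde J_i|>\varepsilon^2u_n$, then $|J_i|$ or $|\widetilde J_i-J_i|$ exceeds $\varepsilon^2u_n/2$. On our event, the number of such indices is therefore $O_{\mathbb P}(N_n)$.

Let $\mathcal S_n$ consist of these indices, truncated to the first $\lfloor n^{\beta/2+\kappa}\rfloor$ of them. On our event, the truncation acts with probability tending to zero. The selection is non-anticipative in case (c).

By Theorem 3.1 and (5.2), all but $o_{\mathbb P}(N_n)$ of the $\varepsilon$-subcritical jumps are equal to some $J_i$ with $i\notin\mathcal S_n$. For these, $|\widetilde J_i-J_i|\ge(1-\varepsilon)|J_i|$. Lemma 5.1(i) then gives, on our event,

$$
\mathcal L_n(\widetilde J)\ge\frac{(1-\varepsilon)^2\beta}{2-\beta}\int_0^1A_t\Big(\big((1-\varepsilon)\tau_t\big)^{2-\beta}-\varepsilon^{2-\beta}\Big)_+dt-o_{\mathbb P}(1).
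$$

Let $\varepsilon\to0$. ∎

#### 5.2.2. An intermediate result on thresholding

Let $f$, $p$ and $r_n$ be as in (2.3). Put $e_n=r_n^{-2}/n=u_n^{2p}N_n/n$, and

$$
M^n_t=\int_0^t\!\!\int f(x)1_{\{|x|\le\tau_{s-}u_n\}}(\mu-\nu)(ds,dx),\qquad \underline\vartheta_i^2=\frac{c_{t_{i-1}}}n\Big((2-\beta)\log n+\sqrt{\log n}\Big).
$$

We say that $\mathcal F_{t_{i-1}}$-measurable thresholds $\vartheta_i$ are *admissible* if:

- $u_n/C_0\le\vartheta_i\le C_0u_n$ for a constant $C_0$;
- $\max_i\mathbb P(\vartheta_i<\underline\vartheta_i)=o(N_n/n)$;
- $\vartheta_{\lceil nt\rceil}/u_n\to\tau_t$ in measure for $A_t\,dt\,d\mathbb P$.

We then write $\psi_i=\psi(\cdot,\vartheta_i)$.

**Lemma 5.7.** *(i) Uniformly in $i$ and in the $\mathcal F_{t_{i-1}}$-measurable random functions $h$ with $|h(x)|\le|x|^p$,*
$$\mathbb E\Big|\int_{I_i}\!\int h\,d(\mu-\nu)-h(J_i)\Big|^2=o(e_n).$$
*For admissible thresholds, the following also hold:*

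*(ii) $\mathbb P(|\Delta_iX|>\vartheta_i)\le CN_n/n$;*

*(iii) $\sum_i\mathbb E\,|f(\psi_i(\Delta_iX))-f(J_i)1_{\{|J_i|>\vartheta_i\}}|^2=o(r_n^{-2})$;*

*(iv) $\sum_i\mathbb E\,|\Delta_iX^f-f(\psi_i(\Delta_iX))-\Delta_iM^n|^2=o(r_n^{-2})$.*

*Proof.* Fix a small $\eta>0$, and call a jump *large* if its modulus exceeds $\eta u_n$. Let $x_1,\dots,x_{\mathcal M}$ be the large jumps in $I_i$, ordered by decreasing modulus, so that $x_1=J_i$ when $\mathcal M\ge1$. By H2,

$$
m_n:=\frac1n\sup_{\omega,t}\int_{|x|>\eta u_n}|x|^pF_t(dx)\le C_\eta\,\frac{(1+u_n^{p-\beta})\log n}{n}.
$$

Since $p<1+\beta/2$ and $\beta<2$, we have $m_n^2+n^{-2}=o(e_n)$.

(i) The compensated integral over the other jumps, and the variable $h(J_i)1_{\{\mathcal M=0\}}$, have second moments at most $C\eta^{2p-\beta}e_n$, with $C$ independent of $\eta$. The compensator of the large jumps is at most $m_n$. Also
$$\Big(\sum_{k\ge2}|x_k|^p\Big)^2\le\sum_{k\ne l}|x_kx_l|^p,$$
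and by (5.2) the right side has expectation at most $m_n^2$. Let $n\to\infty$, then $\eta\to0$.

For (ii) and (iii), we keep $\eta<1/C_0$ fixed. Let $U$ be the process $X$ with its large jumps removed. Its increment $\Delta_iU$ is the sum of the Brownian integral, a martingale with jumps at most $\eta u_n$, and a drift. By (5.1), this drift is $O(n^{-1/2-(2-r)/2})$.

*Intervals without a large jump.* Let $\lambda$ be $\mathcal F_{t_{i-1}}$-measurable with $|\lambda|\le C_1nu_n$, where $C_1\ge 1$ depends only on $K$. If $C_1\eta<1-\beta/2$, then

$$
\frac1n\int_{|x|\le\eta u_n}(e^{\lambda x}-1-\lambda x)F_t(dx)\le Cn^{C_1\eta}(\log n)^2\,\frac{N_n}n\longrightarrow0 .
$$

The exponential supermartingale therefore gives
$$\mathbb E_{i-1}\exp\Big(\lambda\Delta_iU-\frac{\lambda^2}2\int_{I_i}c_t\,dt\Big)\le2.$$
Let $c'=c_{t_{i-1}}(1+1/\log n)$. By H1, $\mathbb P(n\int_{I_i}c_t\,dt>c')\le C\log^2n/n$. Taking $\lambda=\pm n\underline\vartheta_i/c'$, we obtain

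$$
\mathbb P(|\Delta_iU|>\vartheta_i)\le C\varrho_ne^{-\sqrt{\log n}/2}+o(N_n/n)=o(N_n/n).
$$

This proves (ii). Taking instead $\lambda=\pm nu_n$ gives $\mathbb P(|\Delta_iU|>yu_n)\le4n^{K/2-y}$. Together, the two bounds give $\mathbb E[|\Delta_iU|^{2p}1_{\{|\Delta_iU|>\vartheta_i\}}]=o(e_n)$. This settles the contribution of $\{\mathcal M=0\}$ to (iii).

*Intervals with a large jump.* Put $D=\Delta_iX-J_i=\Delta_iU+\sum_{k\ge2}x_k$. We claim that

$$
\mathbb E\big[|J_i|^{2p-q}|D|^q1_{\{\mathcal M\ge1\}}\big]=o(e_n)\tag{5.8}
$$

for $q=2p$, and also for $q=2$ when $p>1$. In both cases, $p\le q\le4$ and $0\le2p-q<\beta$.

By the Burkholder–Davis–Gundy inequalities, the increments of $U$ between stopping times in $[t_{i-1},t_i]$ have conditional fourth moments at most $C(n^{-2}+u_n^4N_n/n)=o(u_n^4)$. At a large jump time $S$, write $\Delta_iU=(U_{S-}-U_{t_{i-1}})+(U_{t_i}-U_S)$. Use the compensation formula for the first term, and condition on $\mathcal F_S$ for the second. This gives
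$$\mathbb E\sum_S|\Delta X_S|^{2p-q}|\Delta_iU|^q=o(u_n^q)\,u_n^{2p-q}N_n/n=o(e_n).$$

On $\{2\le\mathcal M\le k_0\}$, we have $|x_1|^{2p-q}|\sum_{k\ge2}x_k|^q\le C|x_1x_2|^p$, whose expectation is $O(m_n^2)$. On $\{\mathcal M>k_0\}$, this quantity is at most $C\mathcal M^4$. By (5.2), its expectation there is $O((N_n/n)^{k_0+1})=o(e_n)$ for a large fixed $k_0$. This proves (5.8).

We have $|f(J_i+D)-f(J_i)|\le C|D|^p+C1_{\{p>1\}}|J_i|^{p-1}|D|$. By (5.8), we may thus replace $f(J_i)$ by $f(\Delta_iX)$ in (iii). The remaining difference vanishes unless $||J_i|-\vartheta_i|\le|D|+w_n\vartheta_i$, and it is then at most $C(u_n^p+|D|^p)$. For any $\delta>0$, its square is therefore at most
$$C_\delta|D|^{2p}+Cu_n^{2p}1_{\{||J_i|-\vartheta_i|\le2\delta u_n\}}.$$
By Lemma 5.1(i), the last indicators sum to at most $(C\delta+o(1))N_n$ in expectation. Letting $\delta\to0$ proves (iii).

(iv) By (iii), and by (i) with $h=f1_{\{|x|>\vartheta_i\}}$, we may replace $\Delta_iX^f-f(\psi_i(\Delta_iX))$ by $\int_{I_i}\int f1_{\{|x|\le\vartheta_i\}}\,d(\mu-\nu)$. The drift $a$ is negligible because $n^{-2}=o(e_n)$. Lemma 5.1(i), applied to the maximum and to the minimum of $\vartheta_{\lceil nt\rceil}/u_n$ and $\tau_{t-}$, then allows us to change the level into $\tau_{t-}u_n$. ∎

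#### 5.2.3. Proof of Theorem 2.2

Fix $\varepsilon$, $\Lambda$ and $L=L_0(\varepsilon,\Lambda)$, and write $\mathcal G=\mathcal G_n^L$. Let $\mathcal K_j$ be the number of hidden jumps in $B_j$, and let $s_j$ be the sum of $f(\Delta X_s)$ over these jumps. Put

$$
\omega(\varepsilon,\Lambda)=\limsup_n\ r_n^2\,\mathbb E\sum_s|\Delta X_s|^{2p}1_{\{|\Delta X_s|\le\tau_{s-}u_n,\ s\text{ not hidden}\}} .
$$

By Lemma 5.1(i) and item 3 of H3, $\omega$ tends to $0$ when $\Lambda\to\infty$ and then $\varepsilon\to0$. Below, the constants multiplying $\omega$ do not depend on $(\varepsilon,\Lambda,L)$.

*Step 1: reduction to the hidden jumps.* On each block, take as threshold $1+1/\log n$ times the first value of $\underline\vartheta_i$ in that block. These thresholds are $\mathcal G$-measurable, and admissible by H1. The compensator of $s_j$ is $O(u_n^pN_n/n)$, and the squares of these terms sum to $o(r_n^{-2})$. By Lemma 5.7(iv), the increment of $X^f$ over $B_j$ therefore equals

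$$
(\text{a }\mathcal G\text{-measurable variable})+s_j+\rho_j,\qquad\limsup_n\ r_n^2\sum_j\mathbb E\rho_j^2\le C\omega .
$$

The pairs $(s_j,\rho_j)$ are functions of the paths of $Z$ on the respective blocks. They are thus independent given $\mathcal G$.

Let $G_n=r_n(\Theta-\mathbb E[\Theta\mid\mathcal G])$. Fix $y\in\mathbb R^m$ and put $g_j=y\cdot g(jL/n)$. The last incomplete block, and the finitely many blocks on which $g$ is not constant, contribute $O(r_n/\sqrt n)=o(1)$ in $L^2$. By conditional independence,

$$
\limsup_n\ \mathbb E\Big|y\cdot G_n-r_n\sum_jg_j\big(s_j-\mathbb E[s_j\mid\mathcal G]\big)\Big|^2\le C|y|^2\omega.\tag{5.9}
$$

*Step 2: a conditional central limit theorem.* We have $|r_ns_j|\le C\mathcal K_j/\sqrt{N_n}$. By (5.2),
$$\sum_j\mathbb E|r_ns_j|^k=O(N_n^{1-k/2}),\qquad k=2,3,4.\tag{5.10}$$
By (5.7) and the Cauchy–Schwarz inequality, $\mathbb E[s_j\mid\mathcal G]^2\le\pi_j\,\mathbb E[s_j^2\mid\mathcal G]$. Lemma 5.4 and (5.2) now give

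$$
r_n^2\sum_j\mathbb E\big(\mathbb E[s_j\mid\mathcal G]^2\big)\le Cn^{-3\kappa}+\frac C{N_n}\sum_j\mathbb E\big[\mathcal K_j1_{\{\pi_j>n^{-3\kappa}\}}+\mathcal K_j(\mathcal K_j-1)\big]\longrightarrow0 .
$$

So the conditional variance $r_n^2\sum_jg_j^2\operatorname{Var}(s_j\mid\mathcal G)$ differs by $o(1)$ in $L^1$ from $r_n^2\sum_jg_j^2\,\mathbb E[s_j^2\mid\mathcal G]$. By conditional independence and (5.10) with $k=4$, it also differs by $o(1)$ from $r_n^2\sum_jg_j^2s_j^2$. By (5.2) and Lemma 5.1(i), this last sum is within $C|y|^2\omega+o(1)$ of $y^*\Sigma y$ in $L^1$.

Apply Lyapunov's bound conditionally on $\mathcal G$, using (5.10) with $k=3$. With (5.9), we get

$$
\limsup_n\ \mathbb E\Big|\mathbb E[e^{\mathrm iy\cdot G_n}\mid\mathcal G]-e^{-y^*\Sigma y/2}\Big|\le C\big(|y|\sqrt\omega+|y|^2\omega\big).\tag{5.11}
$$

*Step 3: conclusion.* By a diagonal argument, we can let $(\varepsilon,\Lambda,L)$ vary slowly with $n$ so that $L_n/n\to0$, the sequence $G_n$ is bounded in $L^2$, and the expectation in (5.11) tends to $0$ for all rational $y$. By the $L^2$ bound, it then tends to $0$ for all $y$.

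Write $\mathcal G_n=\mathcal G_n^{L_n}$ and $R_n=r_n(\widetilde\Theta_n-\mathbb E[\Theta\mid\mathcal G_n])$. Then
$$r_n(\widetilde\Theta_n-\Theta)=R_n-G_n,$$
and $R_n$ is $\mathcal G_n$-measurable and tight. The field $\mathcal G_n$ contains the values of $Z$ on a grid whose mesh tends to zero. Hence $\mathbb E[Q\mid\mathcal G_n]\to Q$ in $L^1$ for every bounded $\sigma(Z)$-measurable variable $Q$. For a bounded continuous function $h$, it follows that

$$
\mathbb E\big[Q\,h(R_n)\,e^{\mathrm iy\cdot G_n}\big]-\mathbb E\big[Q\,h(R_n)\,e^{-y^*\Sigma y/2}\big]\longrightarrow0 .
$$

Along a subsequence, $(Z,\Sigma,R_n,G_n)$ converges in law to some $(Z,\Sigma,R,G)$. The last display shows that, given $(Z,R)$, the vector $G$ is centered Gaussian with covariance $\Sigma$. This is the convolution. When $d=1$ we have $L_n=1$, so $\mathcal G_n=\sigma(Y)$, and $R_n=0$ for the estimator $\mathbb E[\Theta\mid Y]$. ∎

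### 5.3. Study of the estimator $\widehat J$: Proofs of Theorems 4.1 and 4.2

**Lemma 5.8.** *There are admissible thresholds $\vartheta_i$ such that $\mathbb P(\vartheta_i=\widehat\vartheta_i\text{ for all }i>k_n)\to1$.*

*Proof.* For $i>k_n$, let $\Omega_i\in\mathcal F_{t_{i-1}}$ be the event on which

$$
\Big|\widehat g_i-\frac1{k_n}\sum_{j=i-k_n}^{i-1}e^{-c_{t_{j-1}}/2}\Big|\le\frac1{\log n}\qquad\text{and}\qquad\widehat N_i\le n^{\beta/2}.
$$

By (5.3), $|\mathbb E_{j-1}\cos Y_j-e^{-c_{t_{j-1}}/2}|\le Cn^{-\kappa_0}$. Azuma's inequality then shows that the first condition fails with probability at most $2e^{-\log^2n/C}$. By Lemma 5.1(ii), $\mathbb E\widehat N_n=o(n^{\beta/2})$. Thus $\mathbb P(\bigcap_i\Omega_i)\to1$.

Set $\vartheta_i=\widehat\vartheta_i$ on $\Omega_i$, and $\vartheta_i=\underline\vartheta_i$ off $\Omega_i$ or when $i\le k_n$. The ratios $\vartheta_i/u_n$ are bounded above and below. By H1,
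$$\mathbb P\big(\Omega_i,\ |\widehat c_i-c_{t_{i-1}}|>C/\log n\big)\le Ck_n\log^2n/n=o(N_n/n).$$
On the rest of $\Omega_i$, we have
$$n\widehat\vartheta_i^2\ge\widehat c_i\big((2-\beta)\log n+2\sqrt{\log n}\big)\ge n\underline\vartheta_i^2.$$

It remains to prove the convergence in measure. Let $v_n=\log n/\sqrt n$ and $t>0$. By Lemma 5.1(i) and (5.2), the number of $j<nt$ with $|J_j|>2v_n$ is $(2v_n)^{-\beta}(\int_0^tA_s\,ds+o_{\mathbb P}(1))$. With probability tending to one, the drift and the Brownian integral contribute at most $v_n/2$ to every increment. So Lemma 5.7(i) with $h(x)=x$ shows that the number of $j$ with $|\Delta_jX-J_j|>v_n$ is $o_{\mathbb P}(u_n^{2-\beta}/v_n^2)=o_{\mathbb P}(v_n^{-\beta})$.

Hence $\log\widehat N_{\lceil nt\rceil}/\log n\to\beta/2$ in probability on $\{\int_0^tA_s\,ds>0\}$. The set of such $(\omega,t)$ has full measure for $A_t\,dt\,d\mathbb P$, and the lemma follows. ∎

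In both theorems we may now replace $\widehat J_i$ by $\psi_i(\Delta_iX)$ for all $i$. Indeed, the first $k_n$ indices contribute at most $\sum_{i\le k_n}|\Delta_iX|=O_{\mathbb P}(k_n/\sqrt n)=o_{\mathbb P}(u_n^{1-\beta/2})$. We use Lemma 5.7 with $f(x)=x$, so that $r_n=u_n^{\beta/2-1}$.

*Proof of Theorem 4.1.* By Lemma 5.7(iii) and Lemma 5.1(i),

$$
\mathcal L_n(\widehat J)^{1/2}\le\Big(r_n^2\sum_s(\Delta X_s)^21_{\{|\Delta X_s|\le\vartheta_{\lceil ns\rceil}\}}\Big)^{1/2}+o_{\mathbb P}(1)\longrightarrow\Gamma^{1/2}.
$$

The reverse inequality is Theorem 2.1(c). ∎

*Proof of Theorem 4.2.* Put $\rho_i=\psi_i(\Delta_iX)-\Delta_iX^{\rm j}+\Delta_iM^n$. Lemma 5.7(iv) gives $\sum_i\mathbb E\rho_i^2=o(r_n^{-2})$. We show that

$$
\sum_i\mathbb E\,|\mathbb E_{i-1}\rho_i|=o(r_n^{-1}).\tag{5.12}
$$

The function $\psi_i$ is odd, vanishes on $[-\vartheta_i,\vartheta_i]$, and is Lipschitz with constant $C/w_n$. The function $h_i(x)=x-\psi_i(x)$ is bounded by $Cu_n$. Let $X^\circ=X-X''$, and freeze the coefficients:

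$$
\overline X_i=\sqrt{c_{t_{i-1}}}\,\Delta_iW+\int_{I_i}\!\int\delta(t_{i-1},z)\,\widetilde{\mathfrak m}(ds,dz).
$$

This variable is conditionally symmetric, so $\mathbb E_{i-1}\psi_i(\overline X_i)=0$. Since $X'$ and $M^n$ are martingales,

$$
\mathbb E_{i-1}\rho_i=\mathbb E_{i-1}\big[\psi_i(\Delta_iX^\circ)-\psi_i(\overline X_i)\big]-\mathbb E_{i-1}\big[h_i(\Delta_iX)-h_i(\Delta_iX^\circ)\big].
$$

The second bracket is at most $Cw_n^{-1}u_n^{1-\beta'}\sum_{s\in I_i}|\Delta X_s''|^{\beta'}$ in modulus. Its total contribution is $o(r_n^{-1})$, because $\beta'<\beta/2$.

For the first bracket, H1 and A1 give $\mathbb E|\Delta_iX^\circ-\overline X_i|^2\le Cn^{-2}$. The bracket vanishes unless $|\Delta_iX^\circ|$ or $|\overline X_i|$ exceeds $\vartheta_i$. This has probability $O(N_n/n)$, since the proof of Lemma 5.7(ii) uses only H1 and the upper bounds in H2. By the Cauchy–Schwarz inequality, the total contribution is at most

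$$
\frac C{w_n}\sqrt{\frac{N_n}n}=\frac{C\,r_n^{-1}}{w_n\sqrt{\log n}}=o(r_n^{-1}).
$$

This proves (5.12). By Doob's inequality, $r_n\max_k|\sum_{i\le k}\rho_i|\to0$ in probability.

It remains to study the martingale array $r_n\Delta_iM^n$. Its conditional variances are $O(1/n)$. By Lemma 5.1(i), their sum over $i\le nt$ converges in probability to $\int_0^t\gamma_{1,s}\,ds$. The sum of its fourth moments is $O(1/n+1/N_n)$. If $Q$ is $W$ or a bounded martingale, the Cauchy–Schwarz inequality applied to $[M^n,Q]$ gives

$$
\sum_i\mathbb E\,\big|\mathbb E_{i-1}[r_n\Delta_iM^n\,\Delta_iQ]\big|\le C\Big(\mathbb E\sum_s(\Delta Q_s)^21_{\{0<|\Delta X_s|\le Cu_n\}}\Big)^{1/2}\longrightarrow0 .
$$

These three properties are the hypotheses of the stable central limit theorem for martingale arrays [12, Theorem 2.2.15]. Its conclusion is the stable functional convergence of the partial sums to $\int_0^t\sqrt{\gamma_{1,s}}\,dB_s$, with $B$ independent of $\mathcal F$. ∎

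### 5.4. Proof of Proposition 2.1

Fix $p\in(\beta/2,1/2)$ and $f(x)=\operatorname{sign}(x)|x|^p$. Let $\Xi$ be the symmetric pure jump Lévy process with Lévy density $\frac\beta2|x|^{-1-\beta}1_{\{|x|\le1\}}$, and let $\Xi^f$ be the compensated sum of the $f(\Delta\Xi_s)$. Take Brownian motions $W$ and $W'$ such that $W$, $W'$ and $\Xi$ are independent. Put

$$
V=W'+\Xi^f,\qquad c=2+\tanh V,\qquad X_t=\int_0^t\sqrt{c_s}\,dW_s+\Xi_t .
$$

Then H1, H2 with $A=1$, and items 1 and 2 of H3 hold, the last one with $r\in(\beta/p,2)$.

*A test for volatility jumps.* Let $k=\lceil\sqrt n\rceil$. For $k<i\le n-k$, put $g_i^\pm=k^{-1}\sum_{j=1}^k\cos Y_{i\pm j}$. By Lemma 5.2 and H1,

$$
\mathbb E_i\big(g_i^+-e^{-c_{t_i}/2}\big)^2\le\frac C{\sqrt n},\qquad\mathbb E\big(g_i^--e^{-c_{t_{i-1}}/2}\big)^2\le\frac C{\sqrt n}.\tag{5.13}
$$

The event $E_i=\{|g_i^+-g_i^-|>n^{-p/2}\}$ therefore has probability at most $Cn^{p-1/2}$.

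*The estimator.* Choose $\theta\in(0,1)$ with $(1-\theta^2)(1-\beta/2)<1/2-p$. Let $\mathcal S$ be the set of the indices $i$ such that $E_i$ occurs and $\theta\widehat\vartheta_i<|\Delta_iX|\le\widehat\vartheta_i$. Put $\widetilde J_i=\Delta_iX$ for $i\in\mathcal S$, and $\widetilde J_i=\widehat J_i$ otherwise. Since $\widehat J_i=0$ on $\mathcal S$,

$$
\mathcal L_n(\widetilde J)=\mathcal L_n(\widehat J)+u_n^{\beta-2}\sum_{i\in\mathcal S}(\Delta_iX-J_i)^2-u_n^{\beta-2}\sum_{i\in\mathcal S}J_i^2 .\tag{5.14}
$$

By Lemma 5.8, we may replace $\widehat\vartheta_i$ by $\vartheta_i$.

*The added error is negligible.* By Lemma 5.7(i), it is enough to show that $\sum_{i\in\mathcal S}G_i^2=o_{\mathbb P}(N_nu_n^2)$, where $G_i=\int_{I_i}\sqrt{c_s}\,dW_s$. Given $(W',\Xi)$, the variable $G_i$ is centered Gaussian with variance $\int_{I_i}c_s\,ds$, and it is independent of $E_i$.

The indices with $|\Delta_i\Xi|>\delta u_n$ contribute $O(N_n/n)=o(N_nu_n^2)$ in expectation. For the other indices of $\mathcal S$, we have $\theta\vartheta_i-\delta u_n<|G_i|\le Cu_n$. Outside an event of probability $o(N_n/n)$, this forces
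$$G_i^2>\theta'^2(2-\beta)\log n\int_{I_i}c_s\,ds,$$
where $\theta'<\theta$ is as close to $\theta$ as we wish when $\delta$ is small. Jointly with $E_i$, this inequality has probability at most $Cn^{p-1/2-\theta'^2(1-\beta/2)}=o(N_n/n)$. So the second term of (5.14) tends to zero.

*The gain is not negligible.* Fix $\theta<\theta_1<\theta_2<1$, and consider the indices with $\theta_1\vartheta_i<|J_i|\le\theta_2\vartheta_i$. Given $\mathcal F_{t_{i-1}}$, an index has this property with probability $O(N_n/n)$. We apply Lemma 5.7(i) to the functions $x$ and $f(x)$, and use the conditional law of $G_i$ together with (5.13). For any $\delta>0$, all but $o_{\mathbb P}(N_n)$ of these indices satisfy

$$
|\Delta_iX-J_i|\le\delta u_n,\qquad|\Delta_iV|\ge\tfrac12|J_i|^p,\qquad\big|g_i^+-g_i^--\Delta_i(e^{-c/2})\big|\le n^{-p/2}.
$$

The path of $V$ is bounded, and $u_n^pn^{p/2}\to\infty$. For small $\delta$, all the indices satisfying these three inequalities thus belong to $\mathcal S$, with probability tending to one. By Lemma 5.1(i), (5.2), (5.14) and Theorem 4.1,

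$$
\mathcal L_n(\widetilde J)\le\big(1-\theta_2^{2-\beta}+\theta_1^{2-\beta}\big)\Gamma+o_{\mathbb P}(1).
$$

Since $\Gamma$ is bounded away from zero, the proposition follows. ∎

## References

[1] Abraham, K., Castillo, I. and Roquain, E. (2021). Sharp multiple testing boundary for sparse sequences. arXiv:2109.13601.

[2] Abramovich, F., Benjamini, Y., Donoho, D.L. and Johnstone, I.M. (2006). Adapting to unknown sparsity by controlling the false discovery rate. *Ann. Statist.* **34** 584–653.

[3] Aït-Sahalia, Y. and Jacod, J. (2009). Estimating the degree of activity of jumps in high frequency data. *Ann. Statist.* **37** 2202–2244.

[4] Asmussen, S. and Rosiński, J. (2001). Approximations of small jumps of Lévy processes with a view towards simulation. *J. Appl. Probab.* **38** 482–493.

[5] Clément, E., Delattre, S. and Gloter, A. (2014). Asymptotic lower bounds in estimating jumps. *Bernoulli* **20** 1059–1096.

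[6] Debussche, A. and Fournier, N. (2013). Existence of densities for stable-like driven SDE's with Hölder continuous coefficients. *J. Funct. Anal.* **264** 1757–1778.

[7] Donoho, D.L. and Johnstone, I.M. (1994). Minimax risk over $\ell_p$-balls for $\ell_q$-error. *Probab. Theory Related Fields* **99** 277–303.

[8] Figueroa-López, J.E. and Mancini, C. (2019). Optimum thresholding using mean and conditional mean squared error. *J. Econometrics* **208** 179–210.

[9] Fournier, N. and Printems, J. (2010). Absolute continuity for some one-dimensional processes. *Bernoulli* **16** 343–360.

[10] González Cázares, J. and Ivanovs, J. (2021). Recovering Brownian and jump parts from high-frequency observations of a Lévy process. *Bernoulli* **27** 2413–2436.

[11] Jacod, J. (2008). Asymptotic properties of realized power variations and related functionals of semimartingales. *Stochastic Process. Appl.* **118** 517–559.

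[12] Jacod, J. and Protter, P. (2012). *Discretization of Processes*. Heidelberg: Springer.

[13] Jacod, J. and Reiss, M. (2014). A remark on the rates of convergence for integrated volatility estimation in the presence of jumps. *Ann. Statist.* **42** 1131–1144.

[14] Jacod, J. and Todorov, V. (2014). Efficient estimation of integrated volatility in presence of infinite variation jumps. *Ann. Statist.* **42** 1029–1069.

[15] Johnstone, I.M. and Silverman, B.W. (2004). Needles and straw in haystacks: Empirical Bayes estimates of possibly sparse sequences. *Ann. Statist.* **32** 1594–1649.

[16] Mancini, C. (2009). Non-parametric threshold estimation for models with stochastic diffusion coefficient and jumps. *Scand. J. Stat.* **36** 270–296.

[17] Massey, J.L. (1990). Causality, feedback and directed information. In *Proc. Int. Symp. on Information Theory and Its Applications* 303–305.
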